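# Model checking Strategy Logic on timed games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strategy Logic (SL) quantifies explicitly over strategies, and can thereby express equilibria and many other solution concepts of multi-agent games. On finite games its model-checking problem is decidable. On dense-time games, algorithms have been available only for ATL-like logics and for a few individual solution concepts.

We settle the problem for the full logic on concurrent timed games. It is decidable when delays are rational. When delays are real, it is equivalent to the monadic theory of the real line, hence undecidable, already for one fixed game without clocks. We then recover decidability over the reals in two cases. The first is that of sentences with three blocks of quantifiers, which cover subgame-perfect equilibria, rational synthesis and admissibility. The second is that of arbitrary sentences over finite-state Borel strategies.

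## 1 Introduction

Timed games extend timed automata [AD94] with several agents, and are a standard model for real-time controller synthesis [MPS95]. In their concurrent form [AFHMS03], every agent proposes a delay and an action, and the shortest delay wins. Such games have infinitely many states and moves, but zero-sum questions about them can be answered on a finite quotient, the region graph. The same method yields model-checking algorithms for timed versions of ATL [HP06, BLMO07].

Non-zero-sum questions are less well understood. On finite games they are handled uniformly by *Strategy Logic* [CHP07, MMPV14], whose model-checking problem is decidable, with non-elementary complexity. In dense time they have been studied one at a time. Pure Nash equilibria for reachability objectives are decidable [BBM10], and so are subgame-perfect equilibria in turn-based reachability games [BG20]. Admissible strategies need not exist in dense time, which led the authors of [BRS17] to turn to discrete time. The logic of [AJPPS23] places branching-time properties under a strategy quantifier, but does not let one compare several strategies. To our knowledge, the decidability of SL itself on timed games has remained open. The region graph does not suffice here, because a strategy may react differently to delays that lie in the same region, and SL can observe this.

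We show that the answer depends on the time domain, a choice to which region-based algorithms are insensitive. Model checking SL is decidable over the rationals and undecidable over the reals. The two domains agree on sentences with two quantifier blocks. They disagree on sentences with three blocks, but these are still decidable over the reals. This gives algorithms for subgame-perfect equilibria, non-cooperative rational synthesis and admissibility in concurrent real-time games with LTL objectives. The whole logic is also decidable over the reals when strategies are finite-state and Borel. These results assume that a proposal which loses the race is not revealed. If all proposals are public, three blocks are undecidable over both domains.

All our algorithms come from one reduction, which turns a game and a sentence into a monadic sentence about the order of delays. We first rescale delays so that the execution tree no longer depends on exact clock values. We then read strategies as labellings of this tree and quantifiers as projections, as in [DLM12]. A strategy is encoded by singling out one direction at each node. Laroussinie and Markey [LM13] used this encoding for turn-based games, and it does not depend on the branching degree. The labelled trees are processed by automata whose transitions are monadic formulas about the children of a node. These automata and their closure properties are due to Walukiewicz [Wal02], in his proof of Muchnik's theorem, from which the rational case could also be derived. We go through the construction because the real case needs more from it: control over the quantifiers in the transitions, and finite-state witnesses.

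## 2 Definitions

### 2.1 Timed games

The *time domain* $\mathbb T$ is $\mathbb Q_{\ge0}$ or $\mathbb R_{\ge0}$. Given a finite set $C$ of clocks and a maximal constant $K$, we write $[v]$ for the region of a valuation $v\in\mathbb T^C$, and $\mathrm{Reg}$ for the finite set of regions [AD94].

**Definition 1.** A *timed game* $\mathcal G$ consists of finite sets $L$ (locations, including an initial one $\ell_0$), $C$ (clocks), $\mathrm{Agt}$ (agents), $\mathrm{Act}$ (actions) and $E$ (edges), a constant $K$, and:

- for each edge, a target location and a set of clocks to be reset;
- for each location $\ell$ and agent $i$, a set $\mathrm{Mov}(\ell,i)\subseteq\mathrm{Reg}^2\times\mathrm{Act}$;
- a table $\mathrm{Tab}$, which maps a location, two regions and a non-empty partial function from $\mathrm{Agt}$ to $\mathrm{Act}$ to an edge;
- a labelling of $L\times\mathrm{Reg}$ with sets of atomic propositions.

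A *configuration* is a pair $\gamma=(\ell,v)$. The initial one is $\gamma_0=(\ell_0,\vec 0)$. A move $(d,a)\in\mathbb T\times\mathrm{Act}$ is *available* to agent $i$ in $\gamma$ if $([v],[v+d],a)\in\mathrm{Mov}(\ell,i)$. We require that every agent always has an available move.

In a round, each agent $i$ proposes an available move $(d_i,a_i)$. Let $d=\min_i d_i$, and let $b$ map each *fastest* agent, that is, each $i$ with $d_i=d$, to $a_i$. The round produces the *event* $(d,e)$, where $e=\mathrm{Tab}(\ell,[v],[v+d],b)$. The next configuration $\gamma\cdot(d,e)$ consists of the target of $e$ and of $v+d$ with the resets of $e$ applied.

A *history* is any word $h\in(\mathbb T\times E)^*$, and $\gamma\cdot h$ is defined by iteration. A *strategy* for $i$ from $\gamma$ maps each history $h$ to a move available to $i$ in $\gamma\cdot h$. Its values on histories that cannot be played will be irrelevant. The *shift* of a strategy $\sigma$ by an event $(d,e)$ is the strategy $h\mapsto\sigma((d,e)h)$.

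Guards, invariants and tie-breaking rules can be written into $\mathrm{Mov}$ and $\mathrm{Tab}$. As in [AFHMS03], time divergence and the responsibility for blocking time become LTL properties once we add a clock and record the fastest agents in the locations.

### 2.2 Strategy Logic

Every strategy variable has an *owner* in $\mathrm{Agt}$. A *profile* is a tuple of variables $\bar x=(x_i)_{i\in\mathrm{Agt}}$ such that agent $i$ and the owner of $x_i$ have the same sets $\mathrm{Mov}(\ell,\cdot)$. Agents with the same moves may thus share a strategy.

**Definition 2.** The formulas of SL are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid \mathsf X_{\bar x}\varphi\mid\varphi\,\mathsf U_{\bar x}\,\varphi\mid\exists x.\varphi .$$

This is the logic of [MMPV14], with the agent bindings pushed down to the temporal modalities. We assume that bound variables are renamed apart.

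A formula is evaluated at a pair $(\gamma,\chi)$, where the *assignment* $\chi$ gives each free variable a strategy for its owner from $\gamma$. The *$\bar x$-successor* of $(\gamma,\chi)$ is obtained by playing the round in which each $i$ proposes $\chi(x_i)(\varepsilon)$, and shifting all strategies of $\chi$ by the resulting event. The modalities $\mathsf X_{\bar x}$ and $\mathsf U_{\bar x}$ have their usual meaning along the sequence of $\bar x$-successors. Formula $\exists x.\varphi$ holds if $\varphi$ holds after $\chi$ is extended with some strategy for the owner of $x$ from $\gamma$. The *model-checking problem* asks whether a given sentence holds at $\gamma_0$ in a given game.

We use the dual operators $\wedge$, $\mathsf R_{\bar x}$ and $\forall$, and the abbreviation $\mathsf G_{\bar x}$. Since $\mathsf X_{\bar x}$ is self-dual, every formula has a negation normal form. A formula is in $\Sigma_n$ if, along every branch of this normal form, the quantifiers spell a word of $\exists^*\forall^*\exists^*\cdots$ ($n$ blocks). Quantifiers may occur under temporal modalities. The class $\Pi_n$ is defined dually.

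For an LTL formula $\psi$, let $\psi[\bar x]$ be $\psi$ with all modalities indexed by $\bar x$. Suppose that agent $i$ has the LTL objective $\psi_i$. After taking the product of the game with deterministic parity automata, we may assume that the objectives are prefix-independent. Nash and subgame-perfect equilibria are then defined by the $\Pi_1$ formulas
$$\mathrm{NE}(\bar x)=\bigwedge_i\forall y_i.\big(\psi_i[y_i,\bar x_{-i}]\to\psi_i[\bar x]\big),\qquad \mathrm{SPE}(\bar x)=\forall\bar z.\ \mathsf G_{\bar z}\,\mathrm{NE}(\bar x).$$
Let $x\preceq_i y$ stand for $\forall\bar z_{-i}.(\psi_i[x,\bar z_{-i}]\to\psi_i[y,\bar z_{-i}])$. Admissibility is defined by the $\Pi_2$ formula
$$\mathrm{Adm}_i(x)=\forall y.\,(x\preceq_i y\to y\preceq_i x).$$

### 2.3 Monadic logic of order

Monadic formulas are built from $<$, equality and membership, with quantifiers over points and over sets of points. An *existential monadic* formula consists of existential set quantifiers followed by a first-order formula. We rely on the following results.

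**Theorem 3.**

1. The monadic theory of $(\mathbb Q,<)$ is decidable [Rab69].
2. The monadic theory of $(\mathbb R,<)$ is undecidable ([She75] under the continuum hypothesis, [GS82] in ZFC).
3. The truth of existential monadic sentences in $(\mathbb R,<)$ is decidable [BG85].
4. The monadic theory of $(\mathbb R,<)$ with set quantifiers restricted to Borel sets is decidable [Man24].

These statements carry over to $(\mathbb T,<)$ with constants $0,1,\dots,k$. Indeed, for any points $c_0<\dots<c_k$ of the line, a piecewise affine map sends $[c_0,\infty)$ onto $\mathbb T$ and each $c_j$ to $j$, so the constants can be quantified existentially. Conversely, $\mathbb T\setminus\{0\}$ is isomorphic to the whole line.

## 3 From SL to monadic logic

### 3.1 Removing the clocks

Let $k=K|C|$. The *index* of a delay is defined by $\iota(j)=2j$ for $j\in\{0,\dots,k\}$, by $\iota(d)=2j+1$ for $j<d<j+1\le k$, and by $\iota(d)=2k+1$ for $d>k$. The condition $\iota(u)=j$ is a quantifier-free formula over $<,0,\dots,k$.

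The *critical delays* of a valuation $v$ are $0$ and the delays $d>0$ such that some clock has a value in $\{1,\dots,K\}$ in $v+d$. List them as $0=c_0<\dots<c_n$, where $n\le k$, and put $c_{j+1}=c_j+1$ for $n\le j<k$. Let $N_v$ be the increasing bijection of $\mathbb T$ that maps each $c_j$ to $j$, is affine between consecutive $c_j$, and is a translation after $c_k$.

The region of $v+d$ is constant between consecutive critical delays and after the last one. Moreover, the sequence of regions met at and between the critical delays depends only on $[v]$ [AD94]. Hence $[v+d]$ is determined by $r=[v]$ and $j=\iota(N_v(d))$. We denote it by $r_j$.

The *normal form* of $\mathcal G$ is played on the finite set $S=L\times\mathrm{Reg}$, with the same labelling. In state $s=(\ell,r)$:

- a move $(d,a)$ is available to $i$ if $(r,r_{\iota(d)},a)\in\mathrm{Mov}(\ell,i)$;
- a round with minimal delay $d$ and fastest actions $b$ produces the event $(d,e)$, where $e=\mathrm{Tab}(\ell,r,r_{\iota(d)},b)$;
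- the state $s\cdot(d,e)$ consists of the target of $e$ and of $r_{\iota(d)}$ with the resets of $e$ applied.

These rules depend on delays only through their order and their indices, and they are the same for both time domains. Strategies and the semantics of SL are defined as before.

**Lemma 4.** A sentence holds at $(\ell,v)$ in $\mathcal G$ if, and only if, it holds at $(\ell,[v])$ in the normal form.

*Proof.* Let $(d_1,e_1)\cdots(d_n,e_n)$ be a history, and let $v=v_0,v_1,\dots$ be the valuations it visits from $(\ell,v)$. Map it to $(N_{v_0}(d_1),e_1)\cdots(N_{v_{n-1}}(d_n),e_n)$. This is a prefix-preserving bijection on histories. If a history leads to $(\ell',v')$, its image leads to $(\ell',[v'])$, and $N_{v'}$ is a bijection between the moves available there in the two games.

We thus get a bijection between strategies, which commutes with shifts. Each $N_{v'}$ is increasing, so corresponding rounds have the same fastest agents and the same edge. The bijection therefore commutes with $\bar x$-successors, and the claim follows by induction on formulas. ∎

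In the rest of this section we work in the normal form.

### 3.2 Automata over ordered delays

Let $V$ be a finite set of variables. A *machine* for $V$ is a set $M$ equipped with:

- an update function, written $m\cdot(d,e)$;
- a map $\mathrm{st}:M\to S$ such that $\mathrm{st}(m\cdot(d,e))=\mathrm{st}(m)\cdot(d,e)$;
- for each $x\in V$ and $m\in M$, a move $(d_x(m),a_x(m))$ available to the owner of $x$ in $\mathrm{st}(m)$.

A state $m$ *generates* the assignment $\chi_m$ in which $\chi_m(x)(h)$ is the move of $x$ at $m\cdot h$. Shifting $\chi_m$ by $(d,e)$ gives $\chi_{m\cdot(d,e)}$. We write $m\models\varphi$ when $\varphi$ holds at $(\mathrm{st}(m),\chi_m)$.

We carry out the proofs in two settings at once.

- In the *full setting*, machines, strategies and sets of delays are unrestricted. Every assignment is generated by a machine, whose states are the histories.
- In the *Borel setting*, which is used only in Section 6, $\mathbb T=\mathbb R_{\ge0}$. Machines are finite, and all sets $\{d\mid m\cdot(d,e)=m'\}$ are Borel. Strategy quantifiers range over the strategies generated by such machines, and set quantifiers range over Borel sets.

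**Definition 5.** An *automaton* $\mathcal A$ over $V$ has a finite set $Q$ of states, an initial state $q_0$, and a priority for each state. For all $q\in Q$, $s\in S$ and $\bar a\in\mathrm{Act}^V$, it has a *transition formula* $\delta(q,s,\bar a)$. This is a monadic formula over $<,0,\dots,k$, whose free variables are point variables $t_x$ ($x\in V$) and set variables $P_{e,q'}$ ($e\in E$, $q'\in Q$). The latter occur only positively.

Given a machine $M$, Eve and Adam play a game with positions in $M\times Q$. A set $W\subseteq M\times Q$ is *legal* at $(m,q)$ if $\delta(q,\mathrm{st}(m),(a_x(m))_{x\in V})$ holds in $(\mathbb T,<)$ for
$$t_x=d_x(m),\qquad P_{e,q'}=\{d\mid (m\cdot(d,e),q')\in W\}.$$
In the Borel setting these sets are Borel. At $(m,q)$, Eve chooses a legal set, and Adam chooses the next position in it. A player who cannot move loses. Eve wins an infinite play if the highest priority seen infinitely often is even. We say that $\mathcal A$ *accepts* $m$ if Eve wins from $(m,q_0)$.

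Parity games on arbitrary graphs are positionally determined [Zie98]. By positivity, every superset of a legal set is legal. Hence:

$$\text{Eve wins from }(m,q)\text{ if, and only if, her winning region is legal at }(m,q).\tag{1}$$

The *dual* of $\mathcal A$ is obtained by adding one to all priorities and replacing each $\delta$ with $\neg\delta[P:=\mathbb T\setminus P]$, where all the variables $P_{e,q'}$ are complemented.

**Lemma 6.** The dual of $\mathcal A$ accepts exactly the machine states that $\mathcal A$ rejects.

*Proof.* A set is legal for the dual if, and only if, its complement is not legal for $\mathcal A$.

Suppose that Eve wins the game of $\mathcal A$, with a positional strategy that chooses $W$ at the current position. Any set $W'$ that is legal for the dual meets $W$, since otherwise the complement of $W'$ would contain $W$ and be legal. In the dual game, Adam always picks a position in $W\cap W'$. The play is then consistent with Eve's strategy for $\mathcal A$, so Adam wins.

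Suppose that Adam wins the game of $\mathcal A$, with a positional strategy. Let $W'$ be the set of his answers to all the legal sets at the current position. The complement of $W'$ is not legal, because his answer to it would belong to $W'$. So Eve may choose $W'$ in the dual game. The play is then consistent with Adam's strategy for $\mathcal A$, so Eve wins. Determinacy concludes the proof. ∎

We now turn to quantification. Let $\mathcal A$ be an automaton over $V\cup\{x\}$, with $x\notin V$. A *trace* of a sequence $R_1R_2\cdots$ of subsets of $Q\times Q$ is an infinite sequence $q_0q_1\cdots$, starting in the initial state, with $(q_{n-1},q_n)\in R_n$ for all $n\ge1$.

The sequences all of whose traces satisfy the parity condition form an $\omega$-regular language. It is therefore recognised by a computable deterministic parity automaton $\mathcal D$ (see [Tho97]), with initial state $p_0$ and transitions $p\mapsto p\cdot R$. By a product with the subset construction, each state $p$ also carries a set $\mathrm{act}(p)\subseteq Q$, where $\mathrm{act}(p_0)=\{q_0\}$ and $\mathrm{act}(p\cdot R)$ is the image of $\mathrm{act}(p)$ under $R$.

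The *projection* $\mathcal B$ of $\mathcal A$ is the automaton over $V$ with the states and priorities of $\mathcal D$, and with $\delta_{\mathcal B}(p,s,\bar a)$ equal to
$$\bigvee_{a\in\mathrm{Act}}\exists t_x\,\exists\bar Z.\Big[\mathrm{av}_{s,a}(t_x)\wedge\bigwedge_{q\in\mathrm{act}(p)}\delta(q,s,\bar aa)[P_{e,q'}:=Z_{e,q,q'}]\wedge\forall u\bigwedge_{e}\bigwedge_{R\ne\emptyset}\big(R(u,e)=R\to u\in P_{e,p\cdot R}\big)\Big].\tag{2}$$
Here $\bar Z$ consists of the sets $Z_{e,q,q'}$ with $q\in\mathrm{act}(p)$, and $R(u,e)$ denotes $\{(q,q')\mid u\in Z_{e,q,q'}\}$. The formula $\mathrm{av}_{s,a}(t_x)$ says that $(t_x,a)$ is available to the owner of $x$ in $s$. Both this formula and $R(u,e)=R$ are quantifier-free.

**Lemma 7.** If $\mathcal A$ accepts exactly the machine states satisfying $\psi$, then $\mathcal B$ accepts exactly those satisfying $\exists x.\psi$.

*Proof.* Let $m_0$ be a state of a machine $M$ for $V$.

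Assume first that $m_0\models\exists x.\psi$. A witness for $x$ is generated by a state $n_0$ of a machine for $\{x\}$. Let $M'$ be the product of the two machines, restricted to the pairs with equal images under $\mathrm{st}$. Then $\mathcal A$ accepts $m'_0=(m_0,n_0)$. Let $W(m',q)$ be a positional strategy with which Eve wins on her whole winning region in that game.

In the game of $\mathcal B$ on $M$, at position $(m,p)$, Eve remembers a state $m'\in M'$ with first component $m$, initially $m'_0$. She maintains that $(m',q)$ is winning for all $q\in\mathrm{act}(p)$. She sets
$$Z_{e,q,q'}=\{d\mid(m'\cdot(d,e),q')\in W(m',q)\}$$
and chooses the set of all $(m\cdot(d,e),\,p\cdot R(d,e))$ with $R(d,e)\ne\emptyset$. This set is legal, as witnessed in (2) by $\bar Z$ and by the move of $x$ at $m'$.

Adam's answer arises from some event $(d,e)$. Eve fixes one and replaces $m'$ with $m'\cdot(d,e)$, which preserves the invariant. An infinite play yields a sequence of relations $R(d,e)$. Each of its traces, paired with the remembered states, is a play consistent with $W$, and so satisfies the parity condition. Hence $\mathcal D$ accepts the sequence and Eve wins.

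Assume conversely that $\mathcal B$ accepts $m_0$. Fix a positional winning strategy on Eve's winning region $\mathrm{Win}$. For each $(m,p)\in\mathrm{Win}$, fix witnesses $a,t_x,\bar Z$ in (2) for the set she chooses, and let $R_{m,p}(d,e)$ be the associated relations. Outside $\mathrm{Win}$, let these relations be empty. Define a machine $M'$ whose states are the pairs $(m,p)$, with
$$(m,p)\cdot(d,e)=\big(m\cdot(d,e),\ p\cdot R_{m,p}(d,e)\big).$$
The map $\mathrm{st}$ and the moves of $V$ are those of $m$. The move of $x$ is $(t_x,a)$ on $\mathrm{Win}$, and is any available move elsewhere. In the Borel setting, $M'$ is finite and its updates are Borel. The state $(m_0,p_0)$ generates an extension of $\chi_{m_0}$, so it suffices to show that $\mathcal A$ accepts it.

At a position $((m,p),q)$ with $(m,p)\in\mathrm{Win}$ and $q\in\mathrm{act}(p)$, Eve chooses
$$\{((m,p)\cdot(d,e),\,q')\mid d\in Z_{e,q,q'}\}.$$
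This set is legal by the second conjunct of (2) and positivity. Adam's answer arises from an event with $(q,q')\in R_{m,p}(d,e)$. This relation is non-empty, so by the last conjunct of (2), the pair $(m,p)\cdot(d,e)$ lies in the set that Eve's strategy for $\mathcal B$ chooses at $(m,p)$. In particular it lies in $\mathrm{Win}$, and $q'$ is active in it.

An infinite play thus projects to a play won by Eve in the game of $\mathcal B$. So $\mathcal D$ accepts the corresponding sequence of relations. The states $q$ along the play form a trace of this sequence, and hence satisfy the parity condition. ∎

**Proposition 8.** For every formula $\varphi$ with free variables in $V$, one can compute an automaton $\mathcal A_\varphi$ over $V$ that accepts exactly the machine states satisfying $\varphi$. The automaton does not depend on the time domain or on the setting.

*Proof.* We use induction on $\varphi$. Negation and quantification are handled by Lemmas 6 and 7. In the other cases, we add a new initial state $q$ to the disjoint union of the automata for the immediate subformulas $\varphi_1,\varphi_2$, whose initial states we call $q_1,q_2$. This does not change the winner at old positions. We omit the arguments $s,\bar a$ of $\delta$.

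For a profile $\bar x$ and a state $q'$, let $\mathrm{Next}_{\bar x}(q')$ be the following quantifier-free formula. It is a disjunction over all non-empty $F\subseteq\mathrm{Agt}$ and all indices $j$. The disjunct states that:

- the points $t_{x_i}$ with $i\in F$ are equal, have index $j$, and are smaller than the other $t_{x_i}$;
- their common value belongs to $P_{e,q'}$, where $e$ is the edge determined by $s$, $j$ and the actions $(a_{x_i})_{i\in F}$.

A set $W$ satisfies this formula at $m$ exactly when $(m^+,q')\in W$, where $m^+$ is the update of $m$ by the event of the $\bar x$-round. The state $m^+$ generates the $\bar x$-successor of $\chi_m$.

- If $\varphi=p$, then $\delta(q)$ is true or false, according to the label of $s$.
- If $\varphi=\varphi_1\vee\varphi_2$, then $\delta(q)=\delta(q_1)\vee\delta(q_2)$.
- If $\varphi=\mathsf X_{\bar x}\varphi_1$, then $\delta(q)=\mathrm{Next}_{\bar x}(q_1)$.
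- If $\varphi=\varphi_1\mathsf U_{\bar x}\varphi_2$, then $\delta(q)=\delta(q_2)\vee(\delta(q_1)\wedge\mathrm{Next}_{\bar x}(q))$, and $q$ has an odd priority.

The first three cases are correct by (1). In the last one, if $m\models\varphi$, then Eve wins by (1) and induction on the number of rounds before $\varphi_2$ holds.

Suppose now that $m\not\models\varphi$ but that Eve has a winning strategy from $(m,q)$, which chooses $W$. All positions of $W$ are winning and $m\not\models\varphi_2$, so $W$ does not satisfy $\delta(q_2)$. Hence $m\models\varphi_1$ and $(m^+,q)\in W$, and therefore $m^+\not\models\varphi$. Adam chooses $(m^+,q)$ and repeats this argument. The play stays in $q$ forever and Eve loses, a contradiction. ∎

### 3.3 The reduction

For a sentence $\varphi$ we take $V=\emptyset$, so that $S$ itself is a machine in both settings. The game of $\mathcal A_\varphi$ on $S$ has finitely many positions. A set $W\subseteq S\times Q$ is legal at $(s,q)$ exactly when $(\mathbb T,<)$ satisfies the sentence $\theta_{s,q,W}$, obtained from $\delta(q,s)$ by replacing each atom $u\in P_{e,q'}$ with
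$$\bigvee\{\,\iota(u)=j\mid (s\cdot(d,e),q')\in W\text{ for the delays }d\text{ of index }j\,\}.$$

For each assignment of truth values to these finitely many sentences, we can solve the resulting finite parity game. Let $\theta$ be the Boolean combination which says that the actual truth values make Eve win from the initial position. By Lemma 4 and Proposition 8, we obtain:

**Theorem 9.** From a timed game $\mathcal G$ and a sentence $\varphi$, one can compute a Boolean combination $\theta$ of the sentences $\theta_{s,q,W}$ such that $\varphi$ holds in $\mathcal G$ if, and only if, $(\mathbb T,<,0,\dots,k)\models\theta$. The same $\theta$ works for both time domains and both settings.

## 4 Unrestricted strategies

In this section and the next, we are in the full setting. Theorem 9 and Theorem 3(1) give our first result.

**Theorem 10.** Model checking SL on timed games is decidable over the rationals.

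The complexity is necessarily non-elementary. This already holds on finite concurrent games [MMPV14], and these are timed games in which only the delay $0$ is available.

We now show that the reduction can be reversed. Let $\mathcal R$ be the following game, with no clocks, two agents and two actions $0$ and $1$. Its locations are $\ell_0$, $\ell_f$, $\ell_p$ and $\ell_\bot$, and there is one edge for each target location. Proposition $f$ holds only in $\ell_f$, and $p$ holds only in $\ell_p$. Both agents may propose any delay. In $\ell_0$ they must use action $0$, and elsewhere they may use either action.

- From $\ell_0$, the game goes to $\ell_f$ if agent 1 is among the fastest, and to $\ell_\bot$ otherwise.
- From any other location, it goes to $\ell_p$ if agent 1 is among the fastest and plays action $1$, and to $\ell_\bot$ otherwise.

A strategy $\sigma$ from $\ell_0$ encodes both a point and a set. The point $\mathrm{pt}(\sigma)$ is the delay that $\sigma$ proposes first. The set $\mathrm{set}(\sigma)$ consists of the delays $d$ such that $\sigma$ plays action $1$ after the event $(d,e_f)$, where $e_f$ is the edge to $\ell_f$. Every point and every subset of $\mathbb T$ is obtained in this way. Define
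$$x\le y\ :=\ \mathsf X_{(x,y)}f,\qquad\qquad x\in z\ :=\ \mathsf X_{(x,x)}\mathsf X_{(z,z)}\,p .$$

The first formula holds at $\ell_0$ exactly when $\mathrm{pt}(x)\le\mathrm{pt}(y)$. In the second, the first round is a tie and produces $(\mathrm{pt}(x),e_f)$. The second round is a tie too, and leads to $\ell_p$ exactly when $\mathrm{pt}(x)\in\mathrm{set}(z)$.

Given a monadic sentence $\theta$ written with $\le$ and $\in$, let $\widehat\theta$ be obtained by reading all quantifiers as strategy quantifiers and all atoms as above. All quantifiers are evaluated at $\ell_0$, so an immediate induction gives:

**Lemma 11.** The sentence $\widehat\theta$ holds in $\mathcal R$ if, and only if, $(\mathbb T,<)\models\theta$.

Sharing strategies between agents is not essential. If $x,y,z$ belong to agent 1 and $w,w'$ to agent 2, the two atoms can be written as $\forall w.(\mathsf X_{(y,w)}f\to\mathsf X_{(x,w)}f)$ and $\exists w\exists w'.\,\mathsf X_{(x,w)}(f\wedge\mathsf X_{(z,w')}p)$.

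Combining Lemma 11 with Theorem 9 and Theorem 3(2), we get:

**Theorem 12.** Over the reals, model checking SL on timed games is many-one equivalent to the monadic theory of $(\mathbb R,<)$. It is undecidable, even for the fixed game $\mathcal R$.

The same game explains why losing proposals have to be hidden. Say that proposals are *public* if histories record the moves proposed by all agents, as they do in [AFHMS03].

**Proposition 13.** With public proposals, model checking $\Sigma_3$ sentences on $\mathcal R$ is undecidable over both time domains.

*Proof.* The first round is now recorded as a pair of delays. A strategy $z$ encodes the set of pairs after which it plays action $1$, and this can be any binary relation on $\mathbb T$. The formula $\mathsf X_{(x,y)}\mathsf X_{(z,z)}p$ says that $(\mathrm{pt}(x),\mathrm{pt}(y))$ belongs to this relation. Unary predicates are encoded on the diagonal.

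Satisfiability is undecidable for equality-free $\forall\forall\forall\exists$ sentences with unary and binary predicates (Surányi's class, see [BGG97]). Such a sentence is satisfiable if, and only if, it has a model with domain $\mathbb T$: take a countable model and duplicate its elements. Quantifying existentially over the predicates expresses this by a $\Sigma_3$ sentence of SL. ∎

## 5 Bounded alternation

Each projection adds set quantifiers to the transition formulas. We show that those coming from the two innermost blocks can be eliminated. The tool is a consequence of Higman's lemma [Hig52], which states that the subword order over a finite alphabet has no infinite antichain.

**Lemma 14.** Let $\kappa$ be a quantifier-free formula over $<$, with point variables $\bar c,\bar u$ and set variables $\bar P,\bar Z$, where $\bar c$ is non-empty. One can compute a universal first-order formula in $\bar c,\bar P$ that is equivalent to $\exists\bar Z\,\forall\bar u.\,\kappa$ over all linear orders.

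*Proof.* Call a structure $(A,<,\bar c,\bar P)$ *good* if it satisfies $\exists\bar Z\,\forall\bar u.\,\kappa$, and *bad* otherwise. Substructures of a good structure are good.

Conversely, suppose that all finite substructures are good. Regard the statements $a\in Z$, for $a\in A$ and $Z$ in $\bar Z$, as propositional variables. Each instance of $\kappa$ is a constraint on them, and any finitely many of these constraints are jointly satisfiable. By compactness, the structure is good.

A finite structure is a word whose letters record the sets of $\bar P$ and the points of $\bar c$ found at each position. Between two such words, embeddings of structures coincide with subword embeddings. The bad words are defined by a monadic sentence, so they form a computable regular language (see [Tho97]). The bad words with no bad proper subword also form a computable regular language. It is finite by Higman's lemma, so we can list it.

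A structure is good exactly when none of the listed words embeds into it. This is a universal first-order condition. ∎

Let $\mathcal C_1$ be the class of existential first-order formulas, $\mathcal C_2$ that of $\exists^*\forall^*$ first-order formulas, and $\mathcal C_3$ that of existential monadic formulas.

**Proposition 15.** Let $n\in\{1,2,3\}$ and $\varphi\in\Sigma_n$. The automaton $\mathcal A_\varphi$ can be built so that each transition formula is equivalent, over all linear orders, to a computable formula of $\mathcal C_n$.

*Proof.* We use induction on $n$, and then on the negation normal form of $\varphi$. Up to equivalence, each $\mathcal C_n$ contains the quantifier-free formulas and is closed under $\wedge$ and $\vee$.

This covers literals, $\vee$, $\mathsf X$ and $\mathsf U$. It also covers $\wedge$ and $\mathsf R$: we dualise the given automata, apply the construction for $\vee$ or $\mathsf U$, and dualise again. The resulting transition formulas are equivalent to positive Boolean combinations of the given ones and of quantifier-free formulas.

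If $\varphi$ starts with $\forall$, then $n\ge2$ and $\neg\varphi\in\Sigma_{n-1}$. We dualise the automaton for $\neg\varphi$, and note that the dual of a formula of $\mathcal C_{n-1}$ is in $\mathcal C_n$.

It remains to treat $\varphi=\exists x.\psi$ with $\psi\in\Sigma_n$. Consider one disjunct of (2). By induction, its second conjunct is equivalent to a formula $\lambda(\bar Z)$ of $\mathcal C_n$.

- *Case $n=1$.* Write $\lambda=\exists\bar y.\kappa$ with $\kappa$ quantifier-free. Let $T$ be the finite list of terms formed by $\bar y$, the variables $t_z$ ($z\in V\cup\{x\}$) and the constants. Intersecting all sets of $\bar Z$ with the set of values of $T$ preserves $\kappa$. It also preserves the last conjunct of (2), which imposes nothing where $R(u,e)$ is empty. We may therefore replace $\exists\bar Z$ by a finite disjunction over the truth values of the atoms $\tau\in Z$, for $\tau\in T$, requiring that equal terms receive equal values. The quantifier $\forall u$ becomes a conjunction over $T$. The result is in $\mathcal C_1$.
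- *Case $n=2$.* The disjunct is equivalent to a formula $\exists t_x\exists\bar y\,\exists\bar Z\,\forall\bar u.\,\kappa$ with $\kappa$ quantifier-free. Apply Lemma 14, with $\bar c$ consisting of $\bar y$, the variables $t_z$ and the constants. The result is in $\mathcal C_2$.
- *Case $n=3$.* The disjunct is equivalent to an existential monadic formula, by moving the existential set quantifiers to the front. ∎

The sentences $\theta_{s,q,W}$ arise from transition formulas by quantifier-free substitutions, so they belong to the same class $\mathcal C_n$. Hence:

**Theorem 16.**

1. A sentence of $\Sigma_2\cup\Pi_2$ has the same truth value over the rationals and over the reals, in every timed game.
2. Model checking sentences of $\Sigma_3\cup\Pi_3$ is decidable over the reals.

*Proof.* By negation, it suffices to consider $\Sigma_n$. For $n=2$, the sentences $\theta_{s,q,W}$ are equivalent to first-order ones. The two structures $(\mathbb T,<,0,\dots,k)$ are elementarily equivalent, being dense orders with minimum $0$, no maximum, and constants in the same order. For $n=3$, each $\theta_{s,q,W}$ can be decided by Theorem 3(3). Both claims now follow from Theorem 9. ∎

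The first statement does not extend to three blocks. With the abbreviations of Section 4, consider the $\Sigma_3$ sentence
$$\exists z,x_0,x_1\ \forall x,y\ \exists y'.\ \left[\begin{array}{l}x_0\in z\ \wedge\ x_1\notin z\ \wedge\ (x\le y\wedge y\in z\to x\in z)\ \wedge\\ (x\in z\to x<y'\wedge y'\in z)\ \wedge\ (x\notin z\to y'<x\wedge y'\notin z)\end{array}\right].$$
In $\mathcal R$, it says that the order of delays has a gap. It is thus true over the rationals and false over the reals.

Applying Theorem 16 to the formulas of Section 2.2 yields the following.

**Corollary 17.** For concurrent timed games with real delays, LTL objectives and an LTL specification $\psi$, the following problems are decidable.

1. Is there a Nash equilibrium, or a subgame-perfect equilibrium, whose outcome satisfies $\psi$? The answer is the same over the rationals.
2. (Non-cooperative rational synthesis [KPV16].) Does a given agent have a strategy such that $\psi$ holds in every Nash equilibrium, or every subgame-perfect equilibrium, of the other agents?
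3. Does a given agent have an admissible strategy? Does every profile of admissible strategies satisfy $\psi$?

*Proof.* The sentence $\exists\bar x.(\mathrm{SPE}(\bar x)\wedge\psi[\bar x])$ is in $\Sigma_2$. The sentence $\exists x_0\forall\bar x_{-0}.(\mathrm{SPE}(\bar x)\to\psi[\bar x])$, where deviations of agent $0$ are omitted from $\mathrm{SPE}$, is in $\Sigma_3$. The same holds with $\mathrm{NE}$. Finally, $\exists x.\mathrm{Adm}_i(x)$ is in $\Sigma_3$, and $\forall\bar x.(\bigwedge_i\mathrm{Adm}_i(x_i)\to\psi[\bar x])$ is in $\Pi_3$. ∎

## 6 Finite-state strategies

The reduction of Lemma 11 lets a strategy react to an arbitrary set of reals. We now exclude this, and put no bound on alternation.

Call a strategy *finite-state Borel* if its image in the normal form is generated by a machine of the Borel setting. In the original game, such a strategy has finitely many memory states. In each of them, it plays a fixed action at a fixed position relative to the critical delays, for instance halfway between the second and the third. It updates its memory according to the edge taken and to a finite Borel partition of these relative positions. The size of the memory is not bounded in advance.

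**Theorem 18.** Over the reals, model checking SL is decidable when quantifiers range over finite-state Borel strategies. It is many-one equivalent to the monadic theory of $(\mathbb R,<)$ with set quantifiers restricted to Borel sets.

*Proof.* Theorem 9, in the Borel setting, reduces the problem to that theory, which is decidable by Theorem 3(4).

Conversely, the game $\mathcal R$ has no clocks, so its normal form does not rescale delays. If $\sigma$ is finite-state Borel, then $\mathrm{set}(\sigma)$ is a finite union of Borel sets. Every point and every Borel set is encoded by some finite-state Borel strategy, since it is enough to remember whether the first delay belonged to the set. Hence Lemma 11 holds in the Borel setting as well. ∎

## 7 Conclusion

Model checking SL on concurrent timed games is exactly as hard as the monadic theory of the order of delays. It is therefore decidable over the rationals and undecidable over the reals. Real time remains decidable for three quantifier blocks, and for finite-state Borel strategies.

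We do not know at which level of alternation the real-time problem becomes undecidable. The first open level, $\Sigma_4$, contains assume-admissible synthesis. We also leave open the case of Borel strategies with infinite memory. Finally, our modalities carry no timing constraints: formulas refer to time only through the clocks of the game.
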